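# Deriving CSW rules for pure Yang-Mills theory at all loop orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive Cachazo-Svrček-Witten rules for dimensionally regularised pure Yang-Mills theory that hold at every loop order, for all helicities and colour structures. A field transformation with four-dimensional kernels maps the $D$-dimensional light-cone action onto a free action plus seven towers of Parke-Taylor vertices. The vertices are given in closed form. They depend on the extra-dimensional momenta through a single vector, at most quadratically. We prove that the resulting integrand differs from the light-cone gauge integrand only by two classes of terms, both of which vanish in dimensional regularisation. Neither completion vertices nor a supersymmetric decomposition are needed. Two of the seven towers make up the quantum completion conjectured by Boels and Schwinn. This truncation is exact for the one-loop all-plus amplitudes, but it gives a gauge-dependent quadruple cut for the four-point one-minus amplitude.

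**Keywords:** QCD, gauge symmetry, MHV diagrams, dimensional regularisation

## 1 Introduction

Gluon amplitudes are often far simpler than the Feynman diagrams that define them. The best known case is the Parke-Taylor formula [1] for maximally helicity violating (MHV) amplitudes. Cachazo, Svrček and Witten (CSW) found that all tree amplitudes follow from using it as a vertex [2]. Their rules were later derived from the action, by a canonical transformation in light-cone gauge [3, 4] and by a choice of gauge on twistor space [5]. They extend to loops in supersymmetric theories [6, 7]. In pure Yang-Mills theory they miss the rational terms already at one loop.

Boels and Schwinn [8] approached this problem by deriving CSW rules for a massive scalar. Their idea was to keep the massless transformation, so that the mass term becomes a new tower of vertices. Through the supersymmetric decomposition this gives access to one-loop rational terms, and they recovered the four-point all-plus amplitude. They also conjectured that the same treatment of a mass term for the light-cone gluon completes the CSW rules at loop level.

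The massive scalar rules were developed in [9, 10], where Elvang, Freedman and Kiermaier obtained the one-loop all-plus and one-minus integrands at all multiplicities. A different route is to transform all $D-2$ transverse components of the gluon [11]. The kernels are then not holomorphic, the vertices were obtained for three and four legs, and "completion vertices" have to be added. Their role at one loop was analysed in [12]. Other one-loop completions use a counterterm [13] or transform the one-loop effective action [14]. Massive MHV vertices are also known on the Coulomb branch of $\mathcal N=4$ Yang-Mills theory [15, 10, 16], but the loop-level derivation in [10] uses supersymmetry. To our knowledge, CSW rules for pure Yang-Mills theory have not been established beyond one loop.

In this paper we give such rules for any number of loops. We first show that the full $D$-dimensional light-cone action equals, off shell, an action with explicit holomorphic vertices. We then prove an equivalence theorem for the integrands, planar and non-planar. Finally we show that the conjecture of [8] fails as a statement about $D$-dimensional amplitudes, and we identify the missing vertices.

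Several ingredients are taken from earlier work. The strategy of keeping the four-dimensional transformation is that of [8]. The way extra-dimensional momenta enter our vertices is the way masses enter Kiermaier's Coulomb-branch vertices [15]. The cancellation of propagators behind the equivalence theorem goes back to 't Hooft and Veltman [17]; see [18] for non-local redefinitions. That argument cannot be applied as it stands, because MHV vertices are infinite when two adjacent legs carry opposite momenta. We therefore restrict it to a class of non-singular diagrams and determine exactly what the restriction leaves over.

The paper is organised as follows. Section 2 sets up the light-cone action and the holomorphic frames. Section 3 states and derives the rules. Section 4 applies them to loop amplitudes, and section 5 concludes. One computation is deferred to an appendix.

## 2 Light-cone Yang-Mills theory and holomorphic frames

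### 2.1 Spinor and light-cone conventions

A momentum has components $p_M=(p_+,p_-,p_z,p_{\bar z},\mu_I)$, with

$$p^2=2(p_+p_--p_zp_{\bar z})-\mu_I\mu_I .$$

The components $(p_z,p_{\bar z},\mu_I)$ are called transverse. We define

$$\zeta_p=\frac{p_z}{p_+},\qquad \langle pq\rangle=\zeta_q-\zeta_p . \tag{2.1}$$

The CSW spinor $p|\eta]$ is proportional to $(p_+,p_z)$. Hence $\langle pq\rangle$ is the usual off-shell spinor product, with each spinor scaled to $(1,\zeta)$.

We work in integer dimension and continue to $D=4-2\epsilon$ after contracting indices. The gauge field may have $D_s\ge D$ components, with no dependence on the surplus coordinates, so that $\delta_{II}=D_s-4$. Continuing to $D_s=4-2\epsilon$ gives the 't Hooft-Veltman scheme, and $D_s=4$ gives the four-dimensional helicity scheme [19].

The gauge group is $U(N)$, whose $U(1)$ factor decouples. We write $\partial_M$ for $-i\,\partial/\partial x^M$, so that it multiplies a plane wave by $p_M$. Then

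$$D_M=\partial_M+[A_M,\cdot\,],\qquad F_{MN}=\partial_MA_N-\partial_NA_M+[A_M,A_N],\qquad g^2\mathcal L=\tfrac12\operatorname{tr}F_{MN}F^{MN}.$$

The symbol $\simeq$ means equality up to total derivatives. Non-local expressions are formal power series in the fields, with coefficients rational in the momenta.

### 2.2 The light-cone action in $D$ dimensions

We subtract twice the total derivative $\operatorname{tr}(F_{+-}F_{z\bar z}-F_{+z}F_{-\bar z}+F_{+\bar z}F_{-z})$. With $W=F_{+-}+F_{z\bar z}$ this gives

$$g^2\mathcal L\simeq\operatorname{tr}\Big[-W^2+4F_{+\bar z}F_{z-}-2F_{+I}F_{-I}+2F_{zI}F_{\bar zI}+\tfrac12F_{IJ}F_{IJ}\Big]. \tag{2.2}$$

Impose $A_+=0$ and write $A=A_z$, $\bar A=A_{\bar z}$, $\Phi_I=A_I$ and $E_I=F_{zI}=D_z\Phi_I-\partial_IA$. In analogy with the auxiliary field of Chalmers and Siegel [20], define

$$G_0=-\partial_+\bar A,\qquad \partial_+G_1=D_zG_0-\tfrac12D_I\partial_+\Phi_I,\qquad \partial_+G_2=D_zG_1-\tfrac12D_IE_I . \tag{2.3}$$

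Since $W=\partial_+A_-+F_{z\bar z}$, the terms of (2.2) containing $A_-$ are, under the trace,

$$-W^2+4A_-\partial_+G_1\simeq-(W+2G_1)^2+4G_1^2+4G_1F_{z\bar z}.$$

Integrating out $A_-$ removes the first term on the right. The terms from $F_{z\bar z}$ and $F_{\bar zI}$ that contain $\bar A$ combine to $4G_1D_z\bar A-2E_ID_I\bar A\simeq-4G_0G_2$. The standard light-cone Lagrangian therefore takes the form

$$\begin{aligned}\frac{g^2}{4}\mathcal L_{\rm LC}={}&\operatorname{tr}\Big[G_1^2-G_0G_2+\tfrac18F_{IJ}F_{IJ}\Big]+\operatorname{tr}\Big[G_0\partial_-A-\tfrac12\partial_+\Phi_I\partial_-\Phi_I\Big]\\&-\operatorname{tr}\Big[G_1\partial_{\bar z}A-\tfrac12E_I\partial_{\bar z}\Phi_I\Big].\end{aligned} \tag{2.4}$$

### 2.3 Holomorphic frames

Let $b$ be a matrix-valued field and $b_i$ its plane-wave component of momentum $p_i$. A bare integral sign integrates over the momenta of the components displayed. Define

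$$\begin{aligned}h&=\sum_{n\ge1}\int\frac{b_1\cdots b_n}{\langle12\rangle\cdots\langle n-1,n\rangle},\\ H(\zeta)&=1+\sum_{n\ge1}\int\frac{b_1\cdots b_n}{\langle12\rangle\cdots\langle n-1,n\rangle(\zeta-\zeta_n)} .\end{aligned} \tag{2.5}$$

These are the momentum-space versions of the frames of [5, 8] and of the Wilson lines of [21]. We derive the properties that we need.

Let $\tilde H(\zeta)$ be the series for $H$ with $\zeta-\zeta_n$ replaced by $\zeta_1-\zeta$. Put $\zeta_0=\zeta$ and $\zeta_{n+1}=\zeta'$. In $\tilde H(\zeta)H(\zeta')$ a string of $n$ fields can be divided between the two factors after any leg $k=0,\dots,n$. Relative to the full chain of denominators this division has weight $\langle k,k+1\rangle$. The weights telescope, so

$$\tilde H(\zeta)H(\zeta')=(\zeta'-\zeta)\sum_{n\ge0}\int\frac{b_1\cdots b_n}{\langle01\rangle\langle12\rangle\cdots\langle n,n+1\rangle}. \tag{2.6}$$

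Setting $\zeta'=\zeta$ shows that $\tilde H=H^{-1}$.

Next, with $\zeta_{n+1}=\zeta$,

$$\sum_{i=1}^np_{i+}(\zeta_i-\zeta)=-\sum_{k=1}^n(p_1+\dots+p_k)_+\langle k,k+1\rangle .$$

This says that $(\partial_z-\zeta\partial_+)H=-(\partial_+h)H$. For any field $f$ define the dressed components and their moments by

$$\hat f_p=H(\zeta_p)f_pH^{-1}(\zeta_p),\qquad f^{(k)}=\int\zeta_p^k\,\hat f_p .$$

Since $\partial_z-\zeta_p\partial_+$ annihilates $f_p$, the choice $A=\partial_+h$ gives

$$D_z\hat f_p=\zeta_p\,\partial_+\hat f_p . \tag{2.7}$$

To differentiate (2.5), single out the field $b_r$ on which the derivative acts. By (2.6) one finds $\partial_MH(\zeta)=\int p_{rM}\hat b_rH(\zeta)/(\zeta-\zeta_r)$, and

$$\partial_Mh=\int p_{rM}\,\hat b_r,\qquad \partial_M\hat f_q=p_{qM}\hat f_q+\int p_{rM}\frac{[\hat b_r,\hat f_q]}{\langle rq\rangle}. \tag{2.8}$$

Two rules evaluate the traces $\int d^Dx\operatorname{tr}(\hat f_1\cdots\hat f_m)$. We call $f_1,\dots,f_m$ the marked legs.

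**(T1)** The trace is a sum over the words obtained by inserting any number of fields $b$ between the marked legs. Each word has the Parke-Taylor denominator of all its legs. Its numerator is the cyclic product $\langle12\rangle\cdots\langle m1\rangle$ of the marked legs alone.

**(T2)** Let $d_a$ denote $\partial_M$ acting on $\hat f_a$. Then $\sum_ad_a=0$, and $\sum_a\zeta_ad_a$ multiplies each word by

$$K_M=\sum_{\text{all legs }i}\zeta_i\,p_{iM}. \tag{2.9}$$

Rule (T1) is (2.6) applied between each pair of neighbouring marked legs. For (T2), a marked leg obviously contributes $\zeta_ap_{aM}$. Consider an unmarked leg $r$ between the marked legs $a$ and $a'$. The divisions that assign it to $\hat f_a$ have total weight $\langle ra'\rangle$, and those that assign it to $\hat f_{a'}$ have total weight $\langle ar\rangle$. Since $\zeta_a\langle ra'\rangle+\zeta_{a'}\langle ar\rangle=\zeta_r\langle aa'\rangle$, it contributes $\zeta_rp_{rM}$.

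Momentum conservation gives $K_+=\sum_ip_{iz}=0$, whereas $K_I$ does not vanish. This difference is the origin of the new vertices.

## 3 CSW rules in $D$ dimensions

### 3.1 Summary of the rules

The fields are $b$ for positive helicity, $\bar b$ for negative helicity, and $\xi_I$ for the remaining polarisations. The action is

$$S=\frac4{g^2}\int d^Dx\operatorname{tr}\bigg[\tfrac12\bar b\,p^2b+\tfrac14\xi_I\,p^2\xi_I+\sum_{n\ge3}\frac1n\sum_{f_1,\dots,f_n}\int\frac{\mathcal N\;f_1\cdots f_n}{\langle12\rangle\langle23\rangle\cdots\langle n1\rangle}\bigg], \tag{3.1}$$

where each $f_i$ runs over $b$, $\bar b$ and $\xi_I$. A vertex may have any number of $b$ legs in any positions. The non-zero numerators are:

| row | legs other than $b$ | $\mathcal N$ |
|---|---|---|
| 1 | $\bar b_i,\ \bar b_j$ | $\langle ij\rangle^4$ |
| 2 | $\bar b_i,\ \xi_j,\ \xi_k$ | $\delta_{jk}\langle ij\rangle^2\langle ik\rangle^2$ |
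| 3 | $\xi_i,\ \xi_j,\ \xi_k,\ \xi_l$ | $\delta_{ij}\delta_{kl}\langle ik\rangle\langle il\rangle\langle jk\rangle\langle jl\rangle$ + two other pairings |
| 4 | $\bar b_i,\ \xi_j$ | $-K_{I_j}\langle ij\rangle^2$ |
| 5 | $\xi_i,\ \xi_j,\ \xi_k$ | $-\delta_{ij}K_{I_k}\langle ik\rangle\langle jk\rangle$ + two other pairings |
| 6 | $\bar b_i$ | $\tfrac12K_IK_I$ |
| 7 | $\xi_i,\ \xi_j$ | $\tfrac12\delta_{ij}K_IK_I$ |

Here $I_j$ is the index of $\xi_j$, and $\delta_{ij}$ is short for $\delta_{I_iI_j}$. The vector $K_I=\sum_r\zeta_r\mu_{rI}$ is summed over all legs of the vertex. External legs $b$, $\bar b$ and $\xi$ carry the factors $1/p_+$, $-p_+$ and $1$.

We call a connected amputated diagram *admissible* if it has two properties:

- **(a)** When any one vertex is deleted, each remaining piece contains an external leg. A line from that vertex to itself counts as a piece.
- **(b)** No internal line separates one external leg from all the others.

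These are the usual omissions of tadpoles and of self-energies on external legs. Our two main results are the following.

**Result I.** *The transformation (3.4) below maps the light-cone action (2.4) exactly onto (3.1), for any $D$ and $D_s$.*

**Result II.** *Fix a number of loops $L\ge0$ and $n\ge4$ generic on-shell external momenta, with any polarisations and colours. Let $\mathcal I_{\rm CSW}$ and $\mathcal I_{\rm LC}$ be the sums of the admissible diagrams of (3.1) and (2.4). Every such diagram is a well-defined rational function. After relabelling loop momenta term by term,*

$$\mathcal I_{\rm CSW}-\mathcal I_{\rm LC}=\text{snail terms}+\text{leg terms}. \tag{3.2}$$

*A snail term contains a subdiagram without external legs that is attached to the rest at one vertex. A leg term contains, as a factor, a two-point loop diagram that depends only on its own loop momenta and on one external momentum. Both kinds are absent for $L=0$, and both vanish in dimensional regularisation.*

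Equation (3.2) is an algebraic identity. Its final assertion uses the standard integration rules of light-cone perturbation theory, which we spell out in section 3.4.

### 3.2 Tree level examples

For three legs put $x_i=p_{i+}$ and $P=x_1p_2-x_2p_1$, which is cyclically invariant. Then

$$\langle12\rangle=\frac{P_z}{x_1x_2}\ \ \text{and cyclic},\qquad K_I=-\frac{P_zP_I}{x_1x_2x_3}.$$

Describe the polarisations by transverse vectors. Positive and negative helicity correspond to $e$ and $\bar e$, with $e\cdot e=\bar e\cdot\bar e=0$, $e\cdot\bar e=1$, $e\cdot P=P_{\bar z}$ and $\bar e\cdot P=P_z$. Including the external factors, the cubic vertices of the table are the components of

$$V_3=-\frac{(\varepsilon_1\cdot\varepsilon_2)(\varepsilon_3\cdot P)}{x_3}+\text{cyclic}, \tag{3.3}$$

except that $P_{\bar z}$ is replaced by $-P_IP_I/2P_z$. For instance, $(b_1,\bar b_2,\xi_3)$ gives $-P_{I_3}/x_3$, and $(b_1,b_2,\bar b_3)$ gives $-x_3P_IP_I/(2x_1x_2P_z)$. On shell one has $2P_zP_{\bar z}+P_IP_I=0$, so the replacement has no effect. We recover the $D$-dimensional three-gluon amplitude (3.3), including the anti-MHV component that the four-dimensional rules lack.

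Suppose next that only two legs $i,j$ of a vertex carry extra-dimensional momenta, $\pm\mu$. Then $K_IK_I=\mu^2\langle ij\rangle^2$. Up to normalisation, row 7 becomes the mass vertex found in [8] for an adjoint scalar of mass $\mu$.

### 3.3 Light-cone derivation of the rules

#### Field redefinition

We set

$$A=\partial_+h,\qquad \Phi_I=\xi_I^{(0)},\qquad -\partial_+\bar A=C_0, \tag{3.4}$$

where

$$C_k=\bar b^{(k)}+\int w_k\frac{\hat\xi_{Ip}\,\hat\xi_{Iq}}{\langle pq\rangle},\qquad (w_0,w_1,w_2)=\Big(1,\ \tfrac12(\zeta_p+\zeta_q),\ \zeta_p\zeta_q\Big).$$

This is the four-dimensional transformation of [3, 4, 8], with the $\Phi_I$ treated as adjoint scalars. Its kernels depend only on the components $p_+$ and $p_z$.

For $k=0,1$ we have $w_{k+1}-\zeta_pw_k=\frac12\zeta_p^k\langle pq\rangle$ and $w_{k+1}-\zeta_qw_k=-\frac12\zeta_q^k\langle pq\rangle$. Together with (2.7) this gives

$$\partial_+C_{k+1}-D_zC_k=-\tfrac12\big[\Phi_I,\partial_+\xi_I^{(k)}\big],\qquad \partial_+\xi_I^{(1)}=D_z\Phi_I .$$

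Using also $D_z\partial_I\Phi_I=\partial_ID_z\Phi_I+[\Phi_I,\partial_IA]$, the equations (2.3) are solved by

$$G_0=C_0,\qquad G_1=C_1-\tfrac12\partial_I\Phi_I,\qquad G_2=C_2-\partial_I\xi_I^{(1)}+\tfrac12\partial_I\partial_Ih . \tag{3.5}$$

Insert (3.5) into (2.4) and integrate by parts. The term $(\partial_I\Phi_I)^2$ cancels between $G_1^2$ and $F_{IJ}F_{IJ}$. The terms $\partial_I\Phi_I\,\partial_{\bar z}A$ and $\partial_IA\,\partial_{\bar z}\Phi_I$ cancel each other. What remains is

$$\frac{g^2}{4}S_{\rm LC}=-\Theta_0(+,-)+\Theta_1(+,\bar z)+\tfrac12\Theta_0(I,I)+\int d^Dx\,(\mathcal V_0+\mathcal V_1), \tag{3.6}$$

with $I$ summed and

$$\begin{aligned}\Theta_k(M,N)&=\int d^Dx\operatorname{tr}\Big[\partial_MC_k\,\partial_Nh+\tfrac12\partial_M\xi_J^{(k)}\,\partial_N\Phi_J\Big],\\ \mathcal V_0&=\operatorname{tr}\Big[C_1^2-C_0C_2+\tfrac18[\Phi_I,\Phi_J][\Phi_I,\Phi_J]\Big],\\ \mathcal V_1&=\operatorname{tr}\Big[C_0\,\partial_I\xi_I^{(1)}-C_1\,\partial_I\Phi_I+\tfrac12\partial_I\Phi_J[\Phi_I,\Phi_J]\Big].\end{aligned}$$

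#### Derivation of the vertices

Because of the factor $1/n$ in (3.1), the numerator of a word is found by summing over all ways of matching it cyclically to a given trace.

The quadratic part of $\Theta_k(M,N)$ is

$$-\int d^Dx\operatorname{tr}\big[\bar b\,\zeta^kp_Mp_N\,b+\tfrac12\xi_J\,\zeta^kp_Mp_N\,\xi_J\big].$$

The three $\Theta$ terms in (3.6) thus supply the kinetic term of (3.1). In appendix A we show that, for $k=0,1$, the words of $\Theta_k(M,N)$ with three or more legs have the numerators

$$\mathcal N(\bar b_i)=\zeta_i^k\,K_MK_N,\qquad \mathcal N(\xi_i,\xi_j)=\tfrac12(\zeta_i^k+\zeta_j^k)\,\delta_{ij}\,K_MK_N . \tag{3.7}$$

Since $K_+=0$, the first two terms of (3.6) contain no interactions. The third gives rows 6 and 7.

In $\mathcal V_0$ the symmetrised coefficient of $\operatorname{tr}(\hat{\bar b}_i\hat{\bar b}_j)$ is $-\frac12\langle ij\rangle^2$. Rule (T1) multiplies it by $\langle ij\rangle\langle ji\rangle$, and there are two matchings. This gives row 1.

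The coefficient of $\operatorname{tr}(\hat{\bar b}_i\hat\xi_{Ij}\hat\xi_{Ik})$ is

$$\frac{\zeta_i(\zeta_j+\zeta_k)-\zeta_j\zeta_k-\zeta_i^2}{\langle jk\rangle}=-\frac{\langle ij\rangle\langle ik\rangle}{\langle jk\rangle}.$$

Multiplying by $\langle ij\rangle\langle jk\rangle\langle ki\rangle$ gives row 2.

By the Schouten identity, the coefficient of $\operatorname{tr}(\hat\xi_{I1}\hat\xi_{I2}\hat\xi_{J3}\hat\xi_{J4})$ is

$$-\frac{\langle13\rangle\langle24\rangle+\langle14\rangle\langle23\rangle}{4\langle12\rangle\langle34\rangle}-\frac14=-\frac{\langle13\rangle\langle24\rangle}{2\langle12\rangle\langle34\rangle}.$$

It has two matchings for each pairing of neighbours. The trace $\operatorname{tr}(\hat\xi_{I1}\hat\xi_{J2}\hat\xi_{I3}\hat\xi_{J4})$ has coefficient $\frac14$ and four matchings. Multiplying by $\langle12\rangle\langle23\rangle\langle34\rangle\langle41\rangle$ gives the three terms of row 3.

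In $\mathcal V_1$ let $d_a$ stand for $\partial_I$ acting on the factor $a$. The trace $\operatorname{tr}(\hat{\bar b}_i\hat\xi_{Ij})$ is acted on by $(\zeta_j-\zeta_i)d_j=\zeta_id_i+\zeta_jd_j$. Rules (T1) and (T2) then give row 4. The trace $\operatorname{tr}(\hat\xi_{J1}\hat\xi_{J2}\hat\xi_{I3})$ is acted on by

$$\frac{\zeta_3-\frac12(\zeta_1+\zeta_2)}{\langle12\rangle}\,d_3+\frac{d_2-d_1}{2}=\frac{\zeta_1d_1+\zeta_2d_2+\zeta_3d_3}{\langle12\rangle}.$$

Its numerator is $K_I\langle23\rangle\langle31\rangle$, and the three matchings give row 5.

The two-leg words in $\mathcal V_0$ and $\mathcal V_1$ have coefficients proportional to $\langle ij\rangle$, which vanishes for $p_j=-p_i$. This proves Result I.

### 3.4 Equivalence theorem at all loop orders

Rescale the new fields so that (3.4) reads $\varphi\to\varphi+F(\varphi)$ with $F=O(\varphi^2)$, and define

$$S_t(\varphi)=S_{\rm LC}\big(\varphi+tF(\varphi)\big).$$

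Then $S_0$ is the light-cone action and $S_1$ is (3.1). All $S_t$ have the same kinetic operator $\mathcal K\propto p^2$. If $V_t$ denotes the interaction, the chain rule gives

$$\frac{dS_t}{dt}=(\mathcal K\varphi)\cdot F_t+\frac{\delta V_t}{\delta\varphi}\cdot F_t,\qquad F_t=\Big(1+t\,\frac{\delta F}{\delta\varphi}\Big)^{-1}F . \tag{3.8}$$

Each vertex occurring here has at least three legs. It is polynomial in $t$ and in the components $p_-$, $p_{\bar z}$ and $\mu$, with coefficients rational in $p_+$ and $p_z$. It is finite when the $(p_+,p_z)$ of its legs are generic subject to momentum conservation.

#### Admissible diagrams are non-singular

The on-shell conditions do not restrict the external $(p_+,p_z)$, since they can be solved for the $p_-$ and one $p_{\bar z}$. Take a vertex $v$ of a diagram with property (a), and assign to its legs any values of $(p_+,p_z)$ that sum to zero. Every piece left by deleting $v$ contains an external leg, so the momentum entering that piece can be routed to this leg. The assignment therefore extends to the whole diagram. It follows that the momenta at $v$ are generic and that $v$ is finite.

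A propagator in a loop is a well-defined rational function of the loop momenta. By (a) and (b), every other propagator has at least two external legs on each side, so it is finite as well.

#### Cancellation of diagrams

Let $\mathcal I_t$ be the sum of the admissible $L$-loop diagrams of $S_t$. It is a finite sum, polynomial in $t$. Its derivative is the sum of admissible diagrams with one insertion of (3.8).

Consider an insertion of the first term of (3.8). If the leg $\mathcal K\varphi$ is external, the diagram vanishes on shell. Otherwise this leg is one end of a line $e$, which by (a) leads to a different vertex. The propagator of $e$ is cancelled and leaves a factor $-1$.

An insertion of the second term can be drawn as the vertices $V_t$ and $F_t$ joined by a line $e$ without a propagator. Both insertions are thus labelled by a graph $\Gamma$ with a distinguished line $e$. By Wick's theorem they have the same symmetry factor and, up to sign, the same integrand $J_{\Gamma,e}$.

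They differ in the condition of admissibility. The first is present when $\Gamma$ is admissible. The second is present when $\Gamma/e$, the graph with $e$ shrunk to a point, is admissible. Shrinking $e$ does not change the space of loop momenta. With $\chi=1$ for admissible graphs and $\chi=0$ otherwise,

$$\frac{d\mathcal I_t}{dt}=\sum_{(\Gamma,e)}\big[\chi(\Gamma/e)-\chi(\Gamma)\big]\,J_{\Gamma,e}. \tag{3.9}$$

Only pairs with at least one $\chi$ equal to one are included, so every $J_{\Gamma,e}$ in (3.9) is non-singular. Two cases survive. Call the ends of $e$ $u$ and $u'$, and call the merged vertex $w$.

*Case 1: $\Gamma$ is admissible and $\Gamma/e$ is not.* Shrinking a line creates no new separating line, so $\Gamma/e$ satisfies (b). It also satisfies (a) at every vertex other than $w$. Hence a subdiagram without external legs is attached at $w$, and $J_{\Gamma,e}$ is a snail term.

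*Case 2: $\Gamma/e$ is admissible and $\Gamma$ is not.* We check that $\Gamma$ satisfies (a). This is clear at vertices other than $u$ and $u'$. Now delete $u$. A piece not containing $u'$ is also a piece of $\Gamma/e$ with $w$ deleted, so it contains an external leg. The vertex $u'$ has legs other than $e$, and none of them ends on $u$ or $u'$, because $\Gamma/e$ has no line from $w$ to itself. The piece containing $u'$ therefore includes a piece of $\Gamma/e$ with $w$ deleted, and so contains an external leg too. The same argument applies with $u$ and $u'$ exchanged.

Thus $\Gamma$ violates (b). The offending line must be $e$, since any other would survive in $\Gamma/e$. So $e$ cuts off a two-point diagram on one external leg. This diagram contains a loop, because all vertices are at least cubic. Hence $J_{\Gamma,e}$ is a leg term.

Integrating (3.9) from $t=0$ to $t=1$ proves (3.2). The argument nowhere refers to planarity, and no Jacobian has to be evaluated.

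#### Integration

As usual in light-cone perturbation theory, we hold the plus components of the loop momenta fixed and generic, so that zero modes are excluded. We integrate first over the minus and transverse components. Poles at $\langle pq\rangle=0$ are taken as principal values, and scaleless integrals are set to zero.

In a snail term, orient each line of the subdiagram along its plus momentum. No plus momentum enters from outside, so some of these lines form a directed cycle. Choose a loop momentum $\ell$ that flows only around this cycle. All poles in $\ell_-$ then lie in one half-plane, as for vacuum graphs at infinite momentum [22]. The $\ell_-$ integral reduces to the arc at infinity in the other half-plane. The coefficients of the large-$\ell_-$ expansion are polynomials in the extra-dimensional components of $\ell$. Their dimensionally regulated integrals vanish.

For a leg term, note that all vertices are invariant under the transverse boosts $p_T\to p_T+v\,p_+$. This holds for the light-cone action, and the kernels of $F$ contain only plus components and brackets. Such a boost sets the transverse and minus components of the on-shell external momentum to zero. The two-point diagram is then homogeneous under $\ell_T\to s\ell_T$, $\ell_-\to s^2\ell_-$, and its integral is scaleless.

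This completes the derivation of Result II. The remaining integral over plus components is the same in the two formulations. Its singularities are those of light-cone gauge itself, and we take over whichever prescription is used for them there.

## 4 Loop amplitudes in pure Yang-Mills theory

We now take the external gluons to be four-dimensional, with $q$ of them of negative helicity. Assign weight $1$ to $\bar b$, weight $\frac12$ to $\xi$ and to $K$, and weight $0$ to $b$. Every vertex then has weight $2$, and every propagator absorbs weight $1$.

Let a diagram have $V$ vertices, of which $V_k$ have degree $k$ in $K$. It has $V+L-1$ propagators, so $2V=q+(V+L-1)+\frac12V_1+V_2$. Equivalently,

$$V_0+\tfrac12V_1=q+L-1 . \tag{4.1}$$

This generalises the usual CSW counting. Only the vertices of rows 6 and 7 can be inserted freely.

The regulator proposed in section 4.3 of [8] adds a term $\mu^2\operatorname{tr}A\bar A$ to the four-dimensional light-cone Lagrangian. We read $\mu^2$ as $\partial_I\partial_I$, so that each line carries its own conserved extra-dimensional momentum, as in [12]. The result is (2.4) with $\Phi_I=0$. By Result I, the proposal amounts to keeping rows 1 and 6 only. In particular, row 6 is a closed form for its regulating vertex.

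### 4.1 The all-plus amplitudes

For $q=0$ and $L=1$, equation (4.1) allows only rows 6 and 7. A vertex outside the loop has $K_I=0$, so all vertices lie on the loop. The loop is either a $\xi$ line or a $b\bar b$ line in one of its two orientations. In each case a vertex with loop legs $i,j$ has numerator $\frac12\mu^2\langle ij\rangle^2$.

Diagram by diagram, the integrand is therefore $D_s-2$ times that of a real adjoint scalar of mass $\mu$. This is the ring of vertices evaluated at four points in [8] and summed for all $n$ in [10]. At $D_s=4$ the $\xi$ loop drops out. The regulator of [8] thus gives every one-loop all-plus amplitude correctly, to all orders in $\epsilon$.

### 4.2 The one-minus amplitude

For $q=1$, equation (4.1) allows two vertices from row 4. These turn a gluon line into a $\xi$ line and back. They produce a factor $\mu_I\mu_I$ rather than $\delta_{II}$, so they survive at $D_s=4$. We now show that they cannot be omitted.

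Consider the quadruple cut of $A_4(1^-,2^+,3^+,4^+)$, to which only the box contributes. Put $\ell_j=\ell_{j-1}+p_j$ with $\ell_4=\ell_0$, and write $a_j=\ell_{j+}$ and $x_j=p_{j+}$. By (3.3), vertex $j$ acts on the polarisation $v$ of the loop line as $-M_j$, where

$$M_jv=\frac{\varepsilon_j\cdot P_j}{x_j}\,v+\frac{P_j\cdot v}{a_{j-1}}\,\varepsilon_j-\frac{\varepsilon_j\cdot v}{a_j}\,P_j .$$

Here $P_j$ is the transverse part of $a_{j-1}p_j-x_j\ell_{j-1}=a_jp_j-x_j\ell_j$. The polarisations are $\varepsilon_1=\bar e$ and $\varepsilon_2=\varepsilon_3=\varepsilon_4=e$. The cut is proportional to $\operatorname{tr}(M_1M_4M_3M_2)$. The truncated rules project every $M_j$ onto the span of $e$ and $\bar e$.

At $a_2=0$ we have $a_1=-x_2$, $a_3=x_3$, $P_2=-x_2\ell_2$ and $P_3=-x_3\ell_2$. Only $M_2$ and $M_3$ are singular there, and the double pole of their product is

$$M_3M_2\,v\to-\frac{P_3\cdot P_2}{a_2^2}\,(e\cdot v)\,e .$$

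With all seven towers, $P_3\cdot P_2=x_2x_3(2\ell_{2z}\ell_{2\bar z}+\mu^2)$. This vanishes at $a_2=0$, because $\ell_2$ is on shell. The truncated rules omit the $\mu^2$ and give $-x_2x_3\mu^2$ instead. In either case

$$e\cdot M_1M_4\,e=\frac{x_1P_{1\bar z}P_{4\bar z}}{x_4a_1a_3}.$$

It follows that

$$\operatorname{tr}(M_1M_4M_3M_2)\Big|_{\rm truncated}=-\frac{\mu^2\,x_1P_{1\bar z}P_{4\bar z}}{x_4\,a_2^2}+O\Big(\frac1{a_2}\Big). \tag{4.2}$$

This pole does occur on the cut. The cut conditions leave free the four-dimensional component $\tau$ of $\ell$ orthogonal to the external momenta, and they make $\mu^2$ a non-constant quadratic function of $\tau$. For a generic gauge vector, $a_2$ is linear in $\tau$ and vanishes at a generic value of $\tau$. There $\mu^2\ne0$. The on-shell relation $2P_{jz}P_{j\bar z}=-x_j^2\mu^2$ then shows that the coefficient in (4.2) is non-zero.

The truncated cut therefore has a pole whose position moves with the gauge vector. The Yang-Mills cut is gauge invariant and has no such pole. Hence the vertices proposed in [8] do not by themselves define a consistent dimensional regularisation. The coefficient in (4.2) is proportional to $\mu^2$, and we do not exclude that its effect could be removed by counterterms in the limit $\epsilon\to0$.

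### 4.3 Remarks on other amplitudes

**Higher loops.** By (4.1), a two-loop all-plus diagram contains either one vertex from rows 1–3 or two from rows 4 and 5. All its other vertices come from rows 6 and 7. At any loop order, the diagrams without factors of $K$ reduce at $D_s=4$ to the original CSW diagrams with $D$-dimensional propagators.

**External bubbles.** A loop carrying one external leg and attached to the rest of the diagram at a single vertex is admissible and must be kept. Its brackets involve other external momenta, so the scaling argument of section 3.4 does not apply to it. In [10] further bubble terms were added to make the one-minus integrand independent of the reference spinor. Their loop-dependent denominators involve only one external momentum. They are therefore sums of scaleless terms and do not affect the integral.

**Completion vertices.** The kernels of [11, 12] have denominators $\sum_ip_i^2/p_{i+}$. These can vanish on shell and cancel the factors $p_i^2$ of the reduction formula. The kernels of (3.4) depend only on components that the on-shell conditions leave free. This is why no completion vertices arise here.

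## 5 Conclusions

We have shown that dimensionally regularised Yang-Mills theory has an exact MHV action with seven towers of vertices. Its admissible diagrams reproduce the light-cone gauge amplitudes at every loop order. The massive scalar vertex and the gluon regulator of Boels and Schwinn are contained in two of these towers. The vertices linear in $K$ are absent from their proposal, and they are needed as soon as one gluon has negative helicity.

Two questions are left open. We have not included quarks, whose couplings to the $\Phi_I$ contain further non-holomorphic vertices. We have also not addressed the multi-loop treatment of the singularities at $p_+=0$, which the rules share with light-cone gauge. The latter issue does not affect their use in $D$-dimensional unitarity, since the case $L=0$ of Result II supplies all the required tree amplitudes.

## A Derivation of the numerators (3.7)

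Let $d_a$ denote $\partial_M$ acting on the factor $a$. For two marked legs $i,j$, rule (T2) gives $d_i=K_M/\langle ji\rangle$. By (T1), the words of $\operatorname{tr}(\partial_M\hat f_i\,\hat g_j)$ with at least three legs then have the numerator

$$\langle ij\rangle K_M . \tag{A.1}$$

By (2.8), the part of $\Theta_k(M,N)$ containing $\bar b$ is $\int\zeta_i^k\,p_{rN}\operatorname{tr}(\partial_M\hat{\bar b}_i\,\hat b_r)$. Summing (A.1) over the position $r$ of the marked $b$ and using momentum conservation gives

$$\zeta_i^kK_M\sum_r\langle ir\rangle p_{rN}=\zeta_i^kK_MK_N .$$

For words containing $\xi_i$ and $\xi_j$, suppress the factor $\delta_{ij}$ and define

$$c_r=\tfrac12\big(\zeta_i^k\langle ir\rangle+\zeta_j^k\langle jr\rangle\big),$$

which is symmetric in $i$ and $j$. We show that every leg $r$ of the word contributes $c_rp_{rN}K_M$.

Expand $\partial_N\Phi_J$ using (2.8). By (A.1), the first term of this expansion contributes $\frac12\zeta_i^k\langle ij\rangle p_{jN}K_M=c_jp_{jN}K_M$. The other matching contributes $c_ip_{iN}K_M$.

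The commutator in (2.8) and the bilinear part of $C_k$ both give traces $p_{rN}\operatorname{tr}(\hat\xi_i\hat\xi_j\hat b_r)$. For $k=0,1$ the bilinear part has $w_k=\frac12(\zeta_i^k+\zeta_j^k)$, so the total operator acting on this trace is

$$\mathcal O=\frac{(\zeta_i^k+\zeta_j^k)(d_i+d_j)}{2\langle ij\rangle}+\frac{\zeta_i^k\,d_i}{2\langle jr\rangle}+\frac{\zeta_j^k\,d_j}{2\langle ri\rangle}.$$

Using $\langle ij\rangle+\langle jr\rangle+\langle ri\rangle=0$ and $d_i+d_j+d_r=0$, one finds

$$\langle ij\rangle\langle jr\rangle\langle ri\rangle\,\mathcal O=c_r\big(\langle ri\rangle d_i+\langle rj\rangle d_j\big)=c_r\big(\zeta_id_i+\zeta_jd_j+\zeta_rd_r\big).$$

Each $b$ leg of a word determines exactly one matching. By (T1) and (T2) it contributes $c_rp_{rN}K_M$. Summing over all legs and using $\sum_rp_{rN}=0$ gives

$$K_M\sum_rc_r\,p_{rN}=\tfrac12(\zeta_i^k+\zeta_j^k)K_MK_N ,$$

which completes the proof of (3.7).
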